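\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title[Quadratic $L$-functions in almost all progressions]
{The maximum size of quadratic Dirichlet $L$-functions in almost all progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $\sigma\in(1/2,1]$. We determine the largest and smallest values of
$L(\sigma,\chi_d)$, with the conjectured constants, as $d$ runs over the
fundamental discriminants $|d|\le X$ in almost any arithmetic progression of
length $N=X^\lambda$, for $\lambda$ in an explicit range. At $\sigma=1$ the
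maximum is $e^\gamma(\log_2N+\log_3N+C_1+o(1))$, where $C_1$ is the constant of
Granville and Soundararajan. This holds for $\lambda<0.07$ by the zero-free
half-plane $\Re s>7/8$, and for $\lambda<0.28$ under the Generalized Riemann
Hypothesis (GRH). The main step is to find the exact power of $X$ that counts
extreme values in the full family. At $\sigma=1$ and under GRH, we do so at
every level reached by Darbar and Maiti.
\end{abstract}
\maketitle

\section{Introduction}

Random Euler products give a precise prediction for the maximum of
$L(\sigma,\chi)$ over a family, when $1/2<\sigma\le1$. The resonance method
gives lower bounds of the predicted order, but with smaller constants; see
\cite{AMMP} for the characters to a given modulus. Darbar and Maiti \cite{DM}
brought long resonators to the quadratic family under GRH. They also bounded
from below the number of discriminants with a large value. Lamzouri \cite{Lam2}
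has since obtained values of the same order unconditionally.

Two questions remain. How often does a value of this order occur, and is the
predicted constant in the maximum correct? We answer the first question in an
explicit range, up to a factor $X^{o(1)}$. From this we answer the second for
almost all progressions whose length is a sufficiently small fixed power of $X$.

The results are stated under the following hypothesis, where $0<\theta\le1/2$.
\begin{quote}
$Z(\theta)$: the $L$-function of a real Dirichlet character has no zero in
$\Re s>1-\theta$.
\end{quote}
GRH gives $Z(1/2)$. The preprint \cite{O} proves that no Dirichlet $L$-function
vanishes in $\Re s>7/8$, which gives $Z(1/8)$. When we call one of our results
unconditional, we mean that it uses this theorem and no conjecture.

We write $\log_j$ for the $j$-fold logarithm and $\cF$ for the set of fundamental
discriminants with $1<|d|\le X$. A \emph{progression of length $N$} is a set
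\[
\cF(m,a)=\{d\in\cF:\ d\equiv a \bmod m\},\qquad m\text{ prime},\quad X/N<m\le 2X/N .
\]
``Almost all'' means for all but a proportion $o(1)$ of the pairs
$(m,a\bmod m)$, as $X\to\infty$.

\subsection{Extreme values of $L(1,\chi_d)$}
Granville and Soundararajan \cite{GS} predicted that
\begin{equation}\label{GSconj}
\max_{d\in\cF}L(1,\chi_d)=e^\gamma(\log_2X+\log_3X+C_1+o(1)),
\end{equation}
where
\[
C_1=-\int_0^1\log\artanh t\,dt=\gamma+\log(4/\pi)=0.81878\ldots.
\]
Earlier, Montgomery and Vaughan \cite{MV} had conjectured that the level
$e^\gamma(\log_2|d|+\log_3|d|)$ is exceeded by at least $X^{c_1}$ and at most
$X^{c_2}$ members of $\cF$, for some $0<c_1<c_2<1$. Both predictions hold in
almost all progressions, with the length of the progression in the role of $X$.

\begin{theorem}\label{T1}
Assume $Z(\theta)$. Fix $0<\lambda<14\theta/25$ and put $N=X^\lambda$. For almost
all progressions of length $N$,
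\begin{align*}
\max_{d\in\cF(m,a)}L(1,\chi_d)&=e^\gamma(\log_2N+\log_3N+C_1+o(1)),\\
\min_{d\in\cF(m,a)}L(1,\chi_d)&=\frac{\zeta(2)}{e^\gamma(\log_2N+\log_3N+C_1+o(1))}.
\end{align*}
For each fixed $c<C_1$, almost all of them contain $N^{1-e^{c-C_1}+o(1)}$
discriminants with $L(1,\chi_d)>e^\gamma(\log_2N+\log_3N+c)$.
\end{theorem}

At the Montgomery--Vaughan level $c=0$ the exponent is
$1-\pi e^{-\gamma}/4=0.559\ldots$. Theorem \ref{T1} comes from a count in the
full family.

\begin{theorem}\label{T2}
Assume $Z(\theta)$. Fix $c<C_1+\log(14\theta/25)$ and put
$\tau=\log_2X+\log_3X+c$. Then each of the inequalities
\[
L(1,\chi_d)>e^\gamma\tau,\qquad L(1,\chi_d)<\frac{\zeta(2)}{e^\gamma\tau}
\]
holds for $X^{1-e^{c-C_1}+o(1)}$ discriminants $d\in\cF$. In particular this is
true unconditionally for $c\le-1.841$, and under GRH for $c\le-0.455$.
\end{theorem}

\begin{remark}
Let $c=-C_2-\eta$, where $C_2=0.45596\ldots$ is the constant of \cite{DM} and
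$\eta>0$. Under GRH, \cite[Theorem 3]{DM} gives a proportion of at least
$X^{-e^{-\eta}/2+o(1)}$ of large values. Remark 1 there notes that the model
predicts $0.279\ldots$ in place of $1/2$. Theorem \ref{T2} proves this
prediction, in both directions, for every $\eta>0$.
\end{remark}

\begin{remark}
Under GRH the count in Theorem \ref{T2} was obtained for $c\le-12$ by Dong and
Wang \cite{DW}, and for prime conductors and $c\le-5/2$ by Dong, Feng and Wang
\cite{DFW}. Within those ranges their results are finer than ours, since they
determine the count up to a bounded factor. The unconditional range in \cite{DW}
is $\tau\le\log_2X+\log_4X-12$, where the proportion is still $X^{-o(1)}$.
\end{remark}

\subsection{Extreme values of $L(\sigma,\chi_d)$ for $1/2<\sigma<1$}
Here the random model studied by Lamzouri \cite{Lam} predicts that the maximum
of $\log L(\sigma,\chi_d)$ over $\cF$ is asymptotic to
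$A_\sigma(\log X)^{1-\sigma}(\log_2X)^{-\sigma}$, where
\[
A_\sigma=\frac1{1-\sigma}\Big(\int_0^1(\artanh t)^{1-1/\sigma}dt\Big)^\sigma ;
\]
see \cite[\S6]{DFW}.

\begin{theorem}\label{T3}
Assume $Z(\theta)$. Fix $1/2<\sigma<1$ and $0<\lambda<\theta(1-\frac1{2\sigma})$,
and put $N=X^\lambda$. For almost all progressions of length $N$, the maximum and
the minimum of $L(\sigma,\chi_d)$ over $d\in\cF(m,a)$ are
\[
\exp\Big(\pm(A_\sigma+o(1))\frac{(\log N)^{1-\sigma}}{(\log_2N)^\sigma}\Big).
\]
\end{theorem}

\begin{theorem}\label{T4}
Assume $Z(\theta)$, let $\sigma$ and $\lambda$ be as in Theorem \ref{T3}, and put
$\tau=A_\sigma(\lambda\log X)^{1-\sigma}(\log_2X)^{-\sigma}$. Then each of the
inequalities $L(\sigma,\chi_d)>e^\tau$ and $L(\sigma,\chi_d)<e^{-\tau}$ holds for
$X^{1-\lambda+o(1)}$ discriminants $d\in\cF$.
\end{theorem}

\begin{remark}
Under GRH this count is proved in a shorter range in \cite{DFW}. At $\sigma=3/4$
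that range ends at $\lambda=0.0084\ldots$. Ours ends at $1/24$ unconditionally and
at $1/6$ under GRH. The proofs show that Theorems \ref{T2} and \ref{T4} remain
true if we fix the sign of $d$, or require $|d|$ to be prime, or both.
\end{remark}

\subsection{Further discussion}
We do not prove \eqref{GSconj} for the full family, which would correspond to
$\lambda=1$. Theorem \ref{T2} implies the upper bound in the Montgomery--Vaughan
conjecture, but its lower bound remains open for the full family. We also prove
nothing at the central point, since our range for $\lambda$ shrinks to zero as
$\sigma\to1/2$.

The removal of GRH rests on \cite{O}. The lower bounds in Theorems \ref{T2} and
\ref{T4} use an entropy condition which, under GRH, already appears in work of
Dong, Yang, Zhao and Zhou, as described in \cite[\S2]{DFW}. We include a short
proof. The main new ingredient is the matching upper bound. The passage to
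progressions is a direct use of the large sieve. Applied to \cite{DW,DFW}, it
would give Theorems \ref{T1} and \ref{T3} under GRH in shorter ranges.

\subsection{Strategy of the paper}
The primes that matter have size about $\log X\log_2X$. We divide them into
finitely many blocks and sort the discriminants by the mean of $\chi_d(p)$ on
each block. This gives only $(\log X)^{O(1)}$ classes, so each class can have its
own resonator. We take a product of elementary symmetric polynomials, that is,
of Krawtchouk polynomials, as in the bound for codes of McEliece, Rodemich,
Rumsey and Welch \cite{MRRW}.

A resonator may have about $X^\theta$ terms. For some classes this is enough to
recover the probability given by the random model. For the others we lower the
degrees by means of a Lagrange multiplier $\kappa$. The main point is Lemma
\ref{mean}, which shows that these classes are still too rare to affect the
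count. The estimate for Krawtchouk polynomials that we need is of a standard
type \cite{KL}, and the function $\Psi_\kappa$ below is closely related to their
moments, studied in \cite{KS}.

\section{Two lemmas on character sums}

From now on we assume $Z(\theta)$, fix $\sigma\in(1/2,1]$, and write
\[
y=\log X\log_2X,\qquad S=y^{-\sigma}\log X=(\log X)^{1-\sigma}(\log_2X)^{-\sigma}.
\]
Let $\cP$ be the set of $d\in\cF$ of a prescribed sign such that $|d|$ is a prime
exceeding $X/2$. The first lemma is a version of \cite[Lemma 1]{DM}; compare
\cite{DWZZ}.

\begin{lemma}\label{orth}
Uniformly for square-free $n>1$ with $\log n\le\log X(\log_2X)^2$, the averages
of $\chi_d(n)$ over $\cF$ and over $\cP$ are at most $X^{-\theta+o(1)}$ in
absolute value.
\end{lemma}

\begin{proof}
Let $\psi$ be a non-principal real character modulo $k\le8n$. The explicit
formula gives $\sum_{p\le x}\psi(p)\log p\ll x^{1-\theta}\log^2(kx)$. Applying this
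to $\psi=(\frac{\pm4n}{\cdot})$ settles the case of $\cP$.

The Borel--Carath\'eodory and three circles theorems give
\[
\log L(s,\psi)\ll_\ve\big(\log (k(|s|+2))\big)^{1-\delta}
\qquad(\Re s\ge1-\theta+\ve)
\]
for some $\delta=\delta(\ve)>0$. Thus $L(s,\psi)/L(2s,\psi^2)\ll X^{o(1)}$ in this
half-plane for $|\Im s|\le X$. By Perron's formula,
\begin{equation}\label{sqfree}
\sum_{l\le x}\mu^2(l)\psi(l)\ll X^{1-\theta+o(1)}\qquad(x\le X).
\end{equation}
Now $\cF$ is a union of boundedly many sets $\{\pm2^jl\}$, in which the sign and
$j$ are fixed and $l$ runs over square-free numbers in an odd class modulo $8$.
On each set $\chi_d(n)$ is a constant times $(\frac l{n'})$, where $n'$ is the odd
part of $n$. If $n'>1$, detect the class by characters modulo $8$ and use
\eqref{sqfree}. If $n=2$, use that the numbers of $d\equiv1$ and $d\equiv5\pmod 8$
in $\cF$ differ by $O(X^{1/2})$.
\end{proof}

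Choose $d$ uniformly from $\cF$, or from $\cP$. Put $x_p=\chi_d(p)$ if $p\nmid d$,
and let $x_p$ be an independent uniform sign if $p\mid d$. Write $\E$ for the
resulting expectation, and $\E_0$ for the expectation when all the $x_p$ are
independent uniform signs. For a multilinear polynomial
$F=\sum_nc_n\prod_{p\mid n}x_p$ put $\|F\|=\sum_n|c_n|$. This norm is
submultiplicative. Since $\E\prod_{p\mid n}x_p=\E\chi_d(n)$, we have
\begin{equation}\label{transfer}
|\E F-\E_0F|\le X^{-\theta+o(1)}\|F\|
\end{equation}
whenever every $n$ that occurs satisfies $\log n\le\log X(\log_2X)^2$. All
polynomials below have degree $O(\log X)$ and involve only primes
$p\le(\log X)^{O(1)}$, so they meet this condition.

\begin{lemma}\label{trunc}
Let $\ve>0$ and $\beta<\theta(2\sigma-1)$. If $K$ is fixed and large enough, then
all but $O(X^{1-\beta})$ discriminants $d\in\cF$ satisfy $L(\sigma,\chi_d)>0$ and
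\[
\Big|\log L(\sigma,\chi_d)+\sum_{p\le Ky}\log\big(1-\chi_d(p)p^{-\sigma}\big)\Big|
\le\ve S .
\]
\end{lemma}

\begin{proof}
Let $Y=(\log X)^A$ and $1/2<\sigma_0<\sigma$. Suppose that $L(s,\chi_d)$ has no
zero with $\Re s>\sigma_0$ and $|\Im s|\le Y+3$. Then \cite[Lemma 8.2]{GS2} gives
\[
\log L(\sigma,\chi_d)=\sum_{2\le n\le Y}\frac{\Lambda(n)\chi_d(n)}{n^\sigma\log n}
+O\big(Y^{\sigma_0-\sigma}\log X\log^2Y\big).
\]
By Heath-Brown's density theorem \cite[Theorem 3]{HB}, the number of $d\in\cF$
with such a zero is at most $X^{3(1-\sigma_0)/(2-\sigma_0)+o(1)}$. For $\sigma_0$
near $\sigma$ this is $O(X^{1-(2\sigma-1)/2})$, which is acceptable. Take $A$
large. It remains to bound $\sum_{Ky<p\le Y}\chi_d(p)p^{-\sigma}$, since the
other terms contribute $o(S)$. As $d$ has $o(\log X)$ prime factors, replacing
$\chi_d(p)$ by $x_p$ changes this sum by $o(S)$.

Fix a small $\eta>0$. For $u=2^jK\le Y/y$ put
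\[
V=\frac{u^\eta}S\sum_{uy<p\le\min(2uy,Y)}\frac{x_p}{p^\sigma},
\qquad k=\Big\lfloor\frac{\theta\log X}{\log u}\Big\rfloor .
\]
The sum has at most $2u\log X$ terms. Hence $\|V\|\le2u^{1-\sigma+\eta}$ and
$\E_0V^2\le2u^{1-2\sigma+2\eta}/\log X$. Also $u^k=X^{\theta+o(1)}$. For large
$K$, the bound $\E_0V^{2k}\le(2k\,\E_0V^2)^k$ and \eqref{transfer} give
\[
\E V^{2k}\le u^{-k(2\sigma-1-2\eta)}+X^{-\theta+o(1)}u^{2k(1-\sigma+2\eta)}
\le X^{-\theta(2\sigma-1-4\eta)+o(1)} .
\]
There are $O(\log_2X)$ values of $u$. So $|V|\le1$ for all of them, outside an
event of probability $O(X^{-\beta})$. Finally take $K$ so large that
$\sum_{j\ge0}(2^jK)^{-\eta}\le\ve/2$.
\end{proof}

\section{The resonator and an extremal problem}

Let $\kappa\ge0$, $q=2+2\kappa$ and $0\le t\le1$. Define
$\rho=\rho(t,\kappa)\in[0,1]$ by
\[
t=\frac{\rho+\rho^{q-1}}{1+\rho^q}.
\]
For $t<1$ this says that
\begin{equation}\label{zw}
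\artanh t=\artanh\rho+w,\qquad w=w(t,\kappa):=\artanh(\rho^{q-1}).
\end{equation}
Thus $\rho$ is unique and continuous, and $\rho\le t\le2\rho/(1+\rho^2)$. With
$h(v)=-v\log v-(1-v)\log(1-v)$, put
\begin{gather*}
\omega=\omega(t,\kappa)=\frac{\rho^q}{1+\rho^q},\qquad H_\kappa(t)=h(\omega),\\
D_\kappa(t)=-\omega\log\rho-\int_\rho^t\frac{t-r}{1-r^2}\,dr,\qquad
\Psi_\kappa(t)=H_\kappa(t)-qD_\kappa(t).
\end{gather*}
These functions are continuous in $(t,\kappa)$ and vanish at $t=0$. Moreover
$D_\kappa(1)=0$ and $\Psi_\kappa(1)=\log2$. For $0<t<1$, direct substitution gives
\begin{equation}\label{ident}
\frac{\rho(t-\rho)}{1-\rho^2}=\omega,\qquad
\Psi_\kappa(t)=\log(1+\rho^q)+q\int_\rho^t\frac{t-r}{1-r^2}\,dr .
\end{equation}
By the first identity, the last expression has vanishing partial derivative in
$\rho$. Therefore
\begin{equation}\label{deriv}
\Psi_\kappa'(t)=qw,\qquad \partial_\kappa\Psi_\kappa(t)=-2D_\kappa(t).
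\end{equation}
In particular $\Psi_\kappa\ge0$ and $\Psi_0'=\artanh$. So
$\Psi_0(t)=\log2-h(\frac{1-t}2)$ is the rate function for sums of independent
signs.

For $x\in\{\pm1\}^n$, let $e_k(x)$ be the average of the $\binom nk$ multilinear
monomials of degree $k$.

\begin{lemma}\label{kraw}
We have $0\le D_\kappa(t)\le\log2$. If $|x_1+\dots+x_n|\ge tn$ and
$k=\lfloor\omega(t,\kappa) n\rfloor$, then $|e_k(x)|\ge e^{-nD_\kappa(t)}$.
\end{lemma}

\begin{proof}
The cases $t=0$ and $t=1$ are trivial, so let $0<t<1$. The derivative of
$v(r)=r(t-r)/(1-r^2)$ has the sign of $t(1+r^2)-2r$. Hence $v$ decreases strictly
from $\omega$ to $0$ on $[\rho,t]$. Its inverse $r(v)$ is decreasing and satisfies
$(1-v)r+v/r=t$. Integration by parts gives
\[
D_\kappa(t)=-\int_0^\omega\log r(v)\,dv\ge0 .
\]
The upper bound for $D_\kappa$ follows from $\Psi_\kappa\ge0$.

We may assume that $e_1\ge t=r(0)$. For $v=i/n$ we have the identity
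$e_1e_i=(1-v)e_{i+1}+ve_{i-1}$. Suppose that $1\le i<k$ and
$e_i\ge r(\frac{i-1}n)e_{i-1}>0$. Then $e_{i-1}\le e_i/r(v)$, and so
\[
e_{i+1}\ge\frac{t-v/r(v)}{1-v}\,e_i=r(v)e_i .
\]
By induction, $\log e_k\ge\sum_{0\le i<k}\log r(i/n)\ge n\int_0^\omega\log r(v)\,dv$.
\end{proof}

Put $\alpha=1/\sigma-1\in[0,1)$, and define
\begin{align*}
M_\kappa&=\Big(\int_0^1\Psi_\kappa'(t)^{-\alpha}dt\Big)^{-1/\alpha},
& b&=\frac{1+\alpha}{1-\alpha} &&\text{if }\sigma<1,\\
M_\kappa&=\exp\int_0^1\log\Psi_\kappa'(t)\,dt,
& b&=\frac{11}{14} &&\text{if }\sigma=1 .
\end{align*}
We set $M_\kappa=0$ if the integral diverges. In both cases the condition on
$\lambda$ in Theorems \ref{T1} and \ref{T3} is $(1+b)\lambda<\theta$.

\begin{lemma}\label{mean}
For all $\kappa\ge0$ we have $M_\kappa\ge(1-b\kappa)M_0$.
\end{lemma}

\begin{proof}
We may assume that $\kappa<1/b$. Put
\[
F(\kappa)=\log\frac{1+\kappa}{1-b\kappa},\qquad
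G(\kappa)=\log\frac{(1+\kappa)M_0}{M_\kappa}.
\]
We must show that $G\le F$. Let $\Gamma=1-\rho^{2q-2}+(q-1)\rho^{q-2}(1-\rho^2)$.
Differentiating \eqref{zw} at fixed $t$ gives
$\partial_\kappa w=-2\rho^{q-1}\log(1/\rho)/\Gamma$. At fixed $\kappa$ we have
$dt/d\rho=\Gamma/(1+\rho^q)^2$. Hence
\begin{equation}\label{jac}
-\partial_\kappa w\;dt=\frac{2\rho^{q-1}\log(1/\rho)}{(1+\rho^q)^2}\,d\rho .
\end{equation}
Since $\partial_\kappa w$ has constant sign, Tonelli's theorem justifies the
interchanges below.

\smallskip\emph{The case $\sigma<1$.} Let $W(\kappa)=\int_0^1w^{-\alpha}dt$, so that
$G(\kappa)=\alpha^{-1}\log(W(\kappa)/W(0))$. By \eqref{jac} and $w\ge\rho^{q-1}$,
\[
W'(\kappa)\le2\alpha\int_0^1\rho^{-\alpha(1+2\kappa)}\log(1/\rho)\,d\rho
=\frac{2\alpha}{(1-\alpha-2\alpha\kappa)^2}.
\]
Both $t^{-\alpha}$ and $(2t/\artanh t)^\alpha$ are decreasing, and their product is
$w(t,0)^{-\alpha}$. The inequalities of Chebyshev and Jensen therefore give
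\[
W(0)\ge\frac1{1-\alpha}\int_0^1\Big(\frac{2t}{\artanh t}\Big)^\alpha dt
\ge\frac{e^{\alpha(\log2-1+C_1)}}{1-\alpha}\ge\frac1{1-\alpha}.
\]
It follows that $W(\kappa)/W(0)\le(1-\alpha)/(1-\alpha-2\alpha\kappa)$. Thus
\[
G(\kappa)\le\int_0^\kappa\frac{2\,dv}{1-\alpha-2\alpha v}
\le\int_0^\kappa\frac{2\,dv}{1-\alpha-2\alpha v-(1+\alpha)v^2}=F(\kappa).
\]

\smallskip\emph{The case $\sigma=1$.} Now \eqref{jac} gives
$G'(\kappa)=2g(2+2\kappa)$, where
\[
g(q)=\int_0^1\frac{\log(1/\rho)}{(1+\rho^q)^2}\,
\frac{\rho^{q-1}}{\artanh(\rho^{q-1})}\,d\rho .
\]
The function $g$ is increasing and at most $1$. For $0<x<1$ we have
\[
\frac x{\artanh x}\le1-\frac{x^2}3,\qquad
\frac1{(1+x)^2}\le P(x):=\frac{32-60x+63x^2-27x^3}{32}.
\]
The first inequality follows from the power series of $\artanh$. The second holds
because $32((1+x)^2P(x)-1)=x(1-x)(3x-1)^2(4+3x)$. We insert both and use
$\int_0^1\rho^v\log(1/\rho)\,d\rho=(v+1)^{-2}$. This gives
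\[
g(5/2)\le0.88995-0.01201<0.878,\qquad g(3)\le0.91456-0.00755<0.9071 .
\]
On the other hand $F'(\kappa)=\frac{1+b}{(1+\kappa)(1-b\kappa)}$ is always at least
$\frac{4b}{1+b}=1.76$, and it is increasing for $\kappa\ge3/22$. There are three
ranges.

For $\kappa\le1/4$ we have $G'<1.756<F'$. Hence $G\le F$ there, and $G(1/4)<0.439$.

For $1/4\le\kappa\le1/2$, the graph of $F$ lies above its tangent at $1/3$. This
tangent has slope $225/124>1.8142>G'$. Its value at $1/4$ is
$\log\frac{56}{31}-\frac{225}{1488}>0.44$. Hence $G\le F$ again, and $G(1/2)<0.893$.

Finally $F(1/2)=\log\frac{42}{17}>0.904$ and $G'\le2$. We have $F'>1.96$ on
$[0.5,0.6]$ and $F'>2$ beyond. So $F-G>0.011-0.004>0$ for $\kappa\ge1/2$.
\end{proof}

By a \emph{profile} we mean a measurable function $t:(0,\infty)\to[0,1]$, positive
near $0$, such that $\int_0^\infty|t(u)-\one_{u\le1}|u^{-\sigma}du<\infty$. Its
\emph{length} $U(t)>0$ is defined by
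\[
\int_0^\infty\big(t(u)-\one_{u\le U(t)}\big)\frac{du}{u^\sigma}=0 .
\]

\begin{lemma}\label{extremal}
Let $\lambda>0$.
\begin{enumerate}
\item[(i)] If $U(t)\ge\lambda/M_0$, then
$\int_0^\infty\Psi_\kappa(t(u))\,du\ge(1-b\kappa)\lambda$ for all $\kappa\ge0$.
\item[(ii)] There is a continuous decreasing profile $f$ with $U(f)=\lambda/M_0$,
\[
\int_0^\infty\Psi_0(f(u))\,du=\lambda,\qquad
\int_0^\infty H_0(f(u))\,du\le(1+b)\lambda .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu(s)$ be the measure of $\{u:t(u)>s\}$. Then
$\int_0^\infty\Psi_\kappa(t(u))\,du=\int_0^1\Psi_\kappa'\nu$. Since $u^{-\sigma}$ is
decreasing, replacing each level set by the interval $(0,\nu(s))$ can only
increase the length. For $\sigma<1$, H\"older's inequality now gives
\[
U(t)^{1-\sigma}\le\int_0^1\nu^{1-\sigma}
\le\Big(\int_0^1\Psi_\kappa'\nu\Big)^{1-\sigma}
\Big(\int_0^1(\Psi_\kappa')^{-\alpha}\Big)^\sigma .
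\]
For $\sigma=1$, Jensen's inequality gives
\[
\log U(t)\le\int_0^1\log\nu\le\log\int_0^1\Psi_\kappa'\nu-\int_0^1\log\Psi_\kappa' .
\]
In both cases $\int_0^\infty\Psi_\kappa(t(u))\,du\ge M_\kappa U(t)$. So (i) follows
from Lemma \ref{mean}.

For $f(u)=\tanh((\xi/u)^\sigma)$ we have $\nu(s)=\xi(\artanh s)^{-1/\sigma}$, and
equality holds throughout when $\kappa=0$. Choose $\xi$ so that $U(f)=\lambda/M_0$.
Then $\int\Psi_0(f)=\lambda$. By \eqref{deriv}, Fatou's lemma and (i),
\[
\int_0^\infty2D_0(f)\le\liminf_{\kappa\to0^+}
\int_0^\infty\frac{\Psi_0(f)-\Psi_\kappa(f)}\kappa\le b\lambda .
\]
Since $H_0=\Psi_0+2D_0$, this proves (ii).
\end{proof}

\section{Proof of Theorems \ref{T2} and \ref{T4}}

Define
\[
T(\lambda)=\begin{cases}
e^\gamma(\log_2X+\log_3X+C_1+\log\lambda)&\text{if }\sigma=1,\\
\exp(A_\sigma\lambda^{1-\sigma}S)&\text{if }\sigma<1,\end{cases}
\]
and let $\mathcal E(\lambda)=\{d\in\cF:L(\sigma,\chi_d)>T(\lambda)\}$. For large
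values, both theorems amount to
\begin{equation}\label{goal}
|\mathcal E(\lambda)|=X^{1-\lambda+o(1)}\qquad\text{for fixed }
0<\lambda<\frac\theta{1+b}.
\end{equation}
The prime number theorem and the definition of $M_0$ give
\begin{equation}\label{level}
\log T(\lambda)=-\sum_{p\le\lambda y/M_0}\log(1-p^{-\sigma})+o(S).
\end{equation}
For $\sigma=1$ we have used $M_0=e^{-C_1}$ and
$\prod_{p\le z}(1-1/p)^{-1}=e^\gamma\log z+o(1)$.

\subsection*{Blocks of primes}
Since $1/(1+b)<2\sigma-1$, we can fix $\beta$ with
$\theta/(1+b)<\beta<\theta(2\sigma-1)$. Let $\ve>0$ be small and let $K$ be as in
Lemma \ref{trunc}. Call $d$ \emph{regular} if the conclusion of that lemma holds.
Choose $0=u_0<u_1<\dots<u_J=K$ with $u_1=\ve$ and
\[
\sum_{j\ge2}\Delta_j(u_{j-1}^{-\sigma}-u_j^{-\sigma})\le\ve,\qquad
\Delta_j=u_j-u_{j-1}.
\]
Let $B_j$ be the set of primes in $(u_{j-1}y,u_jy]$. It has
$n_j=(\Delta_j+o(1))\log X$ elements. Put $t_j=n_j^{-1}\sum_{p\in B_j}x_p$, and call
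$(t_1,\dots,t_J)$ the \emph{type} of $x$. There are $(\log X)^{O(1)}$ types.

Let $t(u)$ equal $1$ on $(0,u_1]$, $t_j$ on $(u_{j-1},u_j]$ for $j\ge2$, and $0$ for
$u>K$. The primes $p>u_1y$ that divide $d$ contribute $o(S)$ to
$\log L(\sigma,\chi_d)$ when $\chi_d(p)$ is replaced by $x_p$. So do the higher
powers of all primes $p>u_1y$. Hence Lemma \ref{trunc} and \eqref{level} give, for
regular $d$ and large $X$,
\begin{equation}\label{star}
\frac1S\log\frac{L(\sigma,\chi_d)}{T(\lambda)}
\le\int_0^\infty\big(t(u)-\one_{u\le\lambda/M_0}\big)\frac{du}{u^\sigma}+O(\ve).
\end{equation}
The implied constant is absolute. Equality holds if $\chi_d(p)=1$ for all
$p\in B_1$.

\subsection*{The upper bound}
Here $d$ is drawn from $\cF$. Fix $0<\lambda_1<\lambda$, and consider a type that
arises from a regular $d\in\mathcal E(\lambda)$. For $j\ge2$ put
$s_j=\min(|t_j|,1-1/\log X)$. Let $s(u)$ be the profile obtained from $t(u)$ by
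replacing these $t_j$ by $s_j$. If $\ve$ is small enough in terms of $\lambda$ and
$\lambda_1$, then \eqref{star} gives $U(s)\ge\lambda_1/M_0$. Put
\[
\mathbf H(\kappa)=\sum_{j\ge2}\Delta_jH_\kappa(s_j),\qquad
\mathbf D(\kappa)=\sum_{j\ge2}\Delta_jD_\kappa(s_j).
\]
If $\mathbf H(0)\le\theta$, take $\kappa=0$. Otherwise take $\kappa$ with
$\mathbf H(\kappa)=\theta$. Such a $\kappa$ exists, because $\rho(s_j,\kappa)\le s_j<1$
forces $\mathbf H(\kappa)\to0$ as $\kappa\to\infty$. In either case
\begin{equation}\label{slack}
\mathbf H\le\theta,\qquad\kappa\mathbf H=\kappa\theta .
\end{equation}
The resonator for this type is
\[
R=\prod_{j\ge2}e_{k_j}\big((x_p)_{p\in B_j}\big),\qquad
k_j=\lfloor\omega(s_j,\kappa)n_j\rfloor .
\]
It is the average of $\prod_j\binom{n_j}{k_j}=X^{\mathbf H+o(1)}$ distinct
monomials. Hence $\|R^2\|\le1$, and \eqref{transfer} and \eqref{slack} give
$\E R^2\le X^{-\mathbf H+o(1)}$. By Lemma \ref{kraw}, $R^2\ge X^{-2\mathbf D+o(1)}$
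at every $x$ of the given type. The type therefore has probability at most
$X^{-(\mathbf H-2\mathbf D)+o(1)}$. The terms $o(1)$ are uniform in the type and in
$\kappa$, since $H_\kappa$ and $D_\kappa$ are bounded.

Now use \eqref{slack}, Lemma \ref{extremal}(i) and $\theta\ge(1+b)\lambda_1$:
\begin{align*}
(1+\kappa)(\mathbf H-2\mathbf D)
&=\int_0^\infty\Psi_\kappa(s(u))\,du-\ve\log2+\kappa\theta\\
&\ge(1-b\kappa)\lambda_1-\ve+\kappa(1+b)\lambda_1=(1+\kappa)\lambda_1-\ve .
\end{align*}
Summing over the types and adding the irregular $d$, we get
\[
|\mathcal E(\lambda)|\le X^{1-\lambda_1+\ve+o(1)}+O(X^{1-\beta}).
\]
Letting $\ve\to0$ and then $\lambda_1\to\lambda$ gives the upper bound in
\eqref{goal}.

\subsection*{The lower bound}
Here $d$ is drawn from $\cP$, so that $x_p=\chi_d(p)$ for all $p\le Ky$. Fix
$\lambda<\lambda_2<\theta/(1+b)$, and let $f$ be the profile given by Lemma
\ref{extremal}(ii) for $\lambda_2$. Put $s_1=1$ and $s_j=f(u_j)$ for $j\ge2$, and let
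$s(u)$ be the corresponding step profile. Take $K$ large enough and the partition
fine enough that $\int_0^\infty(s-f)u^{-\sigma}du\ge-\ve$. Since $\Psi_0$ and $H_0$
are increasing, for small $\ve$ we have
\begin{equation}\label{budget}
\sum_j\Delta_j\Psi_0(s_j)\le\lambda_2+\ve,\qquad
\sum_j\Delta_jH_0(s_j)\le(1+b)\lambda_2+\ve<\theta .
\end{equation}
Let $\rho_j=\rho(s_j,0)$ and $\omega_j=\omega(s_j,0)$, so that
$s_j=2\rho_j/(1+\rho_j^2)$. Consider
\[
R_0=\prod_j\prod_{p\in B_j}\frac{1+\rho_jx_p}{(1+\rho_j^2)^{1/2}},\qquad
R_0^2=\prod_j\prod_{p\in B_j}(1+s_jx_p).
\]
The squares of the coefficients of $R_0$ form a probability distribution on
monomials. Under it, the degree in $B_j$ is binomial with parameters $n_j$ and
$\omega_j$. Fix a small $\eta>0$. Let $R$ be the part of $R_0$ that has degree at
most $(\omega_j+\eta)n_j$ in $B_j$ for every $j\ge2$. Then $\E_0R^2\le1$ and
$\E_0(R-R_0)^2=o(1)$. Also $R=0$ unless $t_1=1$.

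If $\eta$ is small enough, then \eqref{budget} shows that $R$ has at most
$X^{\theta-\delta}$ terms, for some $\delta>0$. By the Cauchy--Schwarz inequality,
$\|R^2\|\le X^{\theta-\delta}$. The polynomial
$\Phi=1-\eta^{-2}\sum_j(t_j-s_j)^2$ has $\|\Phi\|=O(1)$. So \eqref{transfer} gives
\[
\E\,\Phi R^2=\E_0\Phi R^2+o(1)=\E_0\Phi R_0^2+o(1)=1+o(1).
\]
The last step holds because, under the density $R_0^2$, the signs are independent
and those in $B_j$ have mean $s_j$.

Let $\mathcal A$ be the event that $t_1=1$ and $|t_j-s_j|<\eta$ for all $j$. Then
$\Phi R^2\le\one_{\mathcal A}R^2$. The value of $R$ depends only on the type. For
independent uniform signs, a type has probability at least
$\prod_j(n_j+1)^{-1}e^{-n_j\Psi_0(|t_j|)}$. Since $\E_0R^2\le1$, it follows from
\eqref{budget} that $R^2\le X^{\lambda_2+2\ve}$ on $\mathcal A$, for small $\eta$ and
large $X$. Hence $\mathcal A$ holds for at least $X^{1-\lambda_2-2\ve+o(1)}$
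discriminants $d\in\cP$. Almost all of them are regular, as $\lambda_2+2\ve<\beta$.

For these $d$ equality holds in \eqref{star}. If $\eta$ is small, its right side
is at least
\[
\int_{\lambda/M_0}^{\lambda_2/M_0}\frac{du}{u^\sigma}-O(\ve)>0 .
\]
So they belong to $\mathcal E(\lambda)$. Letting $\ve\to0$ and then
$\lambda_2\to\lambda$ completes the proof of \eqref{goal}.

\subsection*{Small values}
The Euler factor of $\zeta(2\sigma)/L(\sigma,\chi_d)$ at $p$ is
$(1-\chi_d(p)p^{-\sigma})/(1-p^{-2\sigma})$. It is at most $(1-p^{-\sigma})^{-1}$, with
equality when $\chi_d(p)=-1$. Its logarithm is $-\chi_d(p)p^{-\sigma}+O(p^{-2\sigma})$.
Thus \eqref{star} holds for $\zeta(2\sigma)/L(\sigma,\chi_d)$ with $-x_p$ in place
of $x_p$, and \eqref{transfer} is unaffected by this change. The same proof shows
that $L(\sigma,\chi_d)<\zeta(2\sigma)/T(\lambda)$ for $X^{1-\lambda+o(1)}$
discriminants. When $\sigma<1$, the factor $\zeta(2\sigma)$ is absorbed by an
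arbitrarily small change of $\lambda$. \qed

\section{Proof of Theorems \ref{T1} and \ref{T3}}

Put $Q=X/N=X^{1-\lambda}$, so that $Q\ge X^{1/2}$. The number of pairs $(m,a)$ is
$\asymp Q^2/\log Q$.

Fix $\lambda<\lambda'<\theta/(1+b)$. By \eqref{goal}, for each $m$ the set
$\mathcal E(\lambda')$ meets a proportion at most $X^{\lambda-\lambda'+o(1)}$ of the
residue classes. So the maximum of $L(\sigma,\chi_d)$ is at most $T(\lambda')$ in
almost all progressions.

Now fix $0<\lambda'<\lambda$. Let $Z=|\mathcal E(\lambda')|$ and
$Z(m,a)=|\mathcal E(\lambda')\cap\cF(m,a)|$. The large sieve \cite{Mo} gives
\[
\sum_{\substack{m\le2Q\\ m\text{ prime}}}m\sum_{a\bmod m}\Big(Z(m,a)-\frac Zm\Big)^2
\ll(X+Q^2)Z\ll Q^2Z .
\]
Hence $|Z(m,a)-Z/m|>Z/(2m)$ for $O(Q^3/Z)$ of our pairs. By \eqref{goal} this is a
proportion at most $X^{\lambda'-\lambda+o(1)}$. Thus almost all progressions satisfy
\begin{equation}\label{inAP}
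Z(m,a)\asymp Z/Q=N^{1-\lambda'/\lambda+o(1)} .
\end{equation}
In particular their maximum exceeds $T(\lambda')$.

Letting $\lambda'$ tend to $\lambda$ slowly from both sides, we find that the maximum
is $T(\lambda+o(1))$ in almost all progressions. The count of small values shows in
the same way that the minimum is $\zeta(2\sigma)/T(\lambda+o(1))$. These are the
stated formulae, because
\begin{gather*}
\log_2N+\log_3N=\log_2X+\log_3X+\log\lambda+o(1),\\
(\log N)^{1-\sigma}(\log_2N)^{-\sigma}\sim\lambda^{1-\sigma}S .
\end{gather*}
Finally, the level in the last assertion of Theorem \ref{T1} is
$T(\lambda e^{c-C_1}+o(1))$. That assertion follows from \eqref{inAP} on letting
$\lambda'$ tend to $\lambda e^{c-C_1}$ from both sides. \qed

\end{document}
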